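\documentclass[11pt]{article}

\usepackage{amssymb,enumerate,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Xrat}{\mathfrak X_{\mathrm{rat}}}

\newtheorem{thmm}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{defin}[lema]{Definition}
\theoremstyle{definition}
\newtheorem{obs}[lema]{Remark}
\newtheorem{ex}[lema]{Example}

\begin{document}

\title{An elementary regularization of birationally integrable\\ Lie algebras on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Mar\'{\i}n and Nicolau states that a finite-dimensional Lie algebra of rational vector fields on a complex projective surface becomes holomorphic on some birational model, provided that it is spanned by vector fields with birational flows. We give a short proof that treats all surfaces and all Lie algebras at once. A generic product of the flows pulls the hyperplane class back to a class $L$, defined on every model. We show that the algebra is holomorphic on any model that minimizes first $L^2$ and then the second Betti number. Only textbook results are used.
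\end{abstract}

\section{Introduction}

Let $S$ be a smooth complex projective surface, $\Bir(S)$ its group of birational transformations and $\Xrat(S)$ its Lie algebra of rational vector fields. A holomorphic vector field on any surface birational to $S$ can be regarded as an element of $\Xrat(S)$, and its flow is then a one-parameter subgroup of $\Bir(S)$. The regularization problem asks whether all birational flows arise in this way, and whether several of them can be made holomorphic on the same surface.

For groups, questions of this kind go back to F.~Enriques \cite{Enriques}, who studied continuous groups of Cremona transformations through their invariant linear systems. A.~Weil \cite{Weil} regularized rational actions of algebraic groups. A.~Huckleberry and D.~Zaitsev \cite{HZ} treated Lie groups of automorphisms of a domain whose elements extend birationally: they extend the action meromorphically, bound the degrees and apply Weil's theory. On surfaces, transformations and groups of bounded degree can also be regularized by geometric arguments, see J.~Diller and C.~Favre \cite{DF} and A.~Lonjou and C.~Urech \cite{LU}. In the problem for vector fields, neither an invariant domain nor a bound on degrees is given. Quadratic birational flows of the plane were studied by D.~Cerveau and J.~D\'eserti \cite{CD}, and the problem was solved on all surfaces by D.~Mar\'{\i}n and M.~Nicolau \cite[Theorem~3]{MN}.

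The purpose of this article is to give a simpler proof of that theorem. The argument in \cite{MN}, the only earlier one we know, proceeds by classification. A single vector field is regularized by means of the theorem of S.~Cantat and C.~Favre \cite{CF} on symmetries of foliations, and semidirect sums by means of Weil's theorem. Normal forms are then computed for two-dimensional algebras, for $\mf{sl}_2(\C)$ and for semisimple algebras of higher rank, and Levi's decomposition gives the general case. We use none of these ingredients, and no result of \cite{MN}. The normal forms, which have their own interest, are not recovered by our method.

The proof has three steps. First, in a holomorphic family of rational maps, the pull-back of the hyperplane class is the same for almost every parameter (Section~\ref{families}). Second, the products of the flows of a basis of the algebra form such a family, and composing with one of the flows only changes the parameter (Section~\ref{products}). This gives an invariant class $L$ on each birational model of $S$. Third, on a model that is extremal for $L$, the flows have no points of indeterminacy (Section~\ref{extremal}).

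Each step adapts a known technique. The first uses the classical determinant argument for separately rational functions (cf.~\cite[Chapter~IX]{BM}), and meromorphic extension serves to control degrees as it does in \cite{HZ}. The second is Lie's local integration of a Lie algebra, computed as in J.~Wei and E.~Norman \cite{WN}; the same products of flows occur in \cite[Theorem~5.3]{MN}. In the third, $L$ is a numerical version of an invariant linear system, and the reasoning follows the usual proof that a non-ruled surface has a unique minimal model \cite[Chapter~V]{Beauville}. The simplification comes from taking the class of a \emph{generic} element near the identity. This class is invariant by construction, so no algebraic group has to be built and no fixed point theorem is needed.

Throughout, surfaces are smooth, connected, complex and projective, and ``almost every'' refers to Lebesgue measure.

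\section{Statement of the main result}

We recall the terminology of \cite{MN}. The Lie algebra of holomorphic vector fields on a surface $Y$ is denoted by $\mf{aut}(Y)$.

\begin{defin}\label{integrable}
A vector field $X\in\Xrat(S)$ is \emph{birationally integrable} if there are a group homomorphism $\phi\colon\C\to\Bir(S)$ and a non-empty Zariski open set $\Omega\subset S$ such that, on a Euclidean neighborhood of $\{0\}\times\Omega$ in $\C\times S$, the local flow of $X$ is defined and equals $(t,y)\mapsto\phi(t)(y)$. We call $\phi$ the flow of $X$.
\end{defin}

\begin{defin}
A \emph{model} of $S$ is a birational map $\psi\colon Y\dashrightarrow S$ from a surface $Y$. A subset $A\subset\Xrat(S)$ is \emph{regularizable} if $\psi^*A\subset\mf{aut}(Y)$ for some model.
\end{defin}

If $X$ is birationally integrable then so is $\psi^*X$, with flow $\psi^{-1}\circ\phi(t)\circ\psi$, as one sees by restricting to Zariski open sets that $\psi$ identifies.

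\begin{thmm}[Mar\'{\i}n--Nicolau]\label{main}
Let $S$ be a surface and let $\mf g\subset\Xrat(S)$ be a finite-dimensional Lie subalgebra spanned, as a vector space, by birationally integrable vector fields. Then $\mf g$ is regularizable, and the regularizing surface can be taken minimal.
\end{thmm}

We take divisor classes in $H^2(Y,\R)$ and write $K_Y$ for the canonical class. A $(-1)$-curve is a smooth rational curve $E$ with $E^2=-1$; it satisfies $K_Y\cdot E=-1$. From the theory of surfaces we need only the following facts (cf.~\cite[Chapter~II]{Beauville} and \cite[Chapter~V]{Hartshorne}).

\begin{enumerate}
\item[(F1)] A rational map from a surface to a projective variety becomes a morphism after finitely many blow-ups of points. A birational morphism of surfaces $q\colon Z\to Y$ is a composition of blow-ups. In particular $K_Z=q^*K_Y+R$, where $R$ is an effective divisor contracted by $q$.
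\item[(F2)] A $(-1)$-curve is the exceptional curve of a blow-up (Castelnuovo), and every morphism that sends it to a point factors through this blow-up.
\item[(F3)] Let $C\subset Y$ be an irreducible curve. If $L\cdot C=0$ for a divisor class $L$ with $L^2>0$, then $C^2<0$ (Hodge index theorem). If $C^2<0$ and $K_Y\cdot C<0$, then $C$ is a $(-1)$-curve (genus formula).
\end{enumerate}

\section{Holomorphic families of rational maps}\label{families}

In this section we show that a family of rational maps that is holomorphic near one point of a surface has a generic divisor class. Let $H$ be the hyperplane class of $\p^N$. For a rational map $f\colon Y\dashrightarrow\p^N$, we write $f^*H$ for the class of the linear system without fixed curves that defines $f$.

\begin{defin}\label{family}
Let $Y$ be a surface and $U\subset\C^r$ a polydisc. A family $(f_a)_{a\in U}$ of rational maps $Y\dashrightarrow\p^N$ is \emph{holomorphic} if, for some non-empty connected Euclidean open set $V\subset Y$, the formula $F(a,y)=f_a(y)$ defines a holomorphic map from $U\times V$ to an affine chart $\C^N\subset\p^N$.
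\end{defin}

If $\psi\colon Y'\dashrightarrow Y$ is birational, then $(f_a\circ\psi)_{a\in U}$ is again holomorphic, with the same $U$, because $\psi^{-1}$ is a local isomorphism at some point of $V$.

\begin{lema}\label{meromorphic}
The components $F_1,\dots,F_N$ of $F$ extend meromorphically to $U\times Y$.
\end{lema}

\begin{proof}
We may assume that $V$ lies in an affine open subset of $Y$. Let $e_1,e_2,\dots$ be a vector space basis of the coordinate ring of this subset; these functions are linearly independent on $V$. For a component $u$ of $F$, consider the vectors
\[
w_n(a,y)=\big(e_1(y),\dots,e_n(y),\,u(a,y)e_1(y),\dots,u(a,y)e_n(y)\big)\in\C^{2n}.
\]
Let $A_n$ be the set of those $a\in U$ such that
\begin{equation}\label{det}
\det\big(w_n(a,y_1),\dots,w_n(a,y_{2n})\big)=0\qquad\text{for all }y_1,\dots,y_{2n}\in V.
\end{equation}
Each $u(a,\cdot)$ is a quotient of two linear combinations of the $e_k$, so $U=\bigcup_nA_n$. Hence some $A_n$ has positive measure. The determinants are holomorphic in $a$, so for this $n$ the identity \eqref{det} holds on all of $U$.

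It follows that the vectors $w_n(\cdot,y)\in\mathcal O(U)^{2n}$, $y\in V$, lie in a hyperplane over the fraction field of $\mathcal O(U)$. Clearing denominators, we find $p_k,q_k\in\mathcal O(U)$, not all zero, such that
\[
\sum_{k=1}^np_k(a)e_k(y)=u(a,y)\sum_{k=1}^nq_k(a)e_k(y)\qquad\text{on }U\times V.
\]
Both sums are meromorphic on $U\times Y$. The second is not identically zero, since otherwise all the $q_k$, and then all the $p_k$, would vanish. Their quotient extends $u$.
\end{proof}

\begin{prop}\label{generic}
Let $(f_a)_{a\in U}$ be a holomorphic family of rational maps $Y\dashrightarrow\p^N$.
\begin{enumerate}[ (a)]
\item The map $F$ extends to a holomorphic map $(U\times Y)\setminus I\to\p^N$, where $I$ is a closed analytic subset whose fibre $I_a\subset Y$ is finite for almost every $a$.
\item There is a divisor class $L$ on $Y$ such that $f_a^*H=L$ for almost every $a$.
\end{enumerate}
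\end{prop}

\begin{proof}
Let $D$ be the smallest effective divisor on $U\times Y$ that bounds the poles of $F_1,\dots,F_N$. Let $s_0$ be the canonical section of the line bundle $\mathcal O(D)$, and put $s_j=F_js_0$. These sections are holomorphic, and $[s_0:\dots:s_N]$ extends $F$ outside their common zero set $I$. By the minimality of $D$, the set $I$ contains no hypersurface. It is therefore a countable union of complex manifolds of dimension at most $r=\dim U$. Sard's theorem, applied to their projections to $U$, shows that $I_a$ is countable for almost every $a$. A countable analytic subset of $Y$ is finite, and (a) follows.

If $I_a$ is finite, the restrictions of the $s_j$ to $\{a\}\times Y$ span a linear system without fixed curves. They define the map $f_a$, since they do so on $V$. Thus $f_a^*H$ is the restriction of $c_1(\mathcal O(D))$ to $\{a\}\times Y$. This class does not depend on $a$, because the inclusions $y\mapsto(a,y)$ are all homotopic.
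\end{proof}

Part (a) also gives a quick proof of the following fact (compare \cite[Lemma~4.7]{MN}).

\begin{cor}\label{holomorphic}
Let $X$ be a birationally integrable vector field on a surface $Y$, with flow $\phi$. If $\phi(t)\in\Aut(Y)$ for all small $t$, then $X\in\mf{aut}(Y)$.
\end{cor}

\begin{proof}
Embed $Y$ in $\p^N$. For a small disc $U$ around $0$, the automorphisms $(\phi(t))_{t\in U}$ form a holomorphic family in which $F|_{U\times V}$ is the local flow of $X$. By analytic continuation, the extension of $F$ given by Proposition~\ref{generic} still satisfies $F(t,y)=\phi(t)(y)$. Fix $t$ with $I_t$ finite. Then
\[
y\longmapsto\big(d\phi(t)_y\big)^{-1}\,\frac{\partial F}{\partial t}(t,y)
\]
is a holomorphic vector field on $Y\setminus I_t$. It equals $X$ on $V$, because a vector field is invariant under its own flow, and hence on all of $Y\setminus I_t$. The poles of $X$ form a divisor, so there are none.
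\end{proof}

\section{Products of birational flows}\label{products}

In this section we attach a holomorphic family to the algebra $\mf g$ of Theorem~\ref{main}, which we may assume to be non-zero. Fix an embedding $S\subset\p^N$ and a basis $X_1,\dots,X_r$ of $\mf g$ made of birationally integrable vector fields, with flows $\phi_1,\dots,\phi_r$. From now on,
\[
f_a=\phi_r(a_r)\circ\dots\circ\phi_1(a_1)\in\Bir(S),\qquad a=(a_1,\dots,a_r)\in\C^r.
\]
Choose a point $y_0$ at which all the $X_i$ are holomorphic and which lies in the $r$ Zariski open sets given by Definition~\ref{integrable}. Near $(0,y_0)$, the map $F(a,y)=f_a(y)$ is a composition of local flows. Hence $(f_a)_{a\in U}$ is a holomorphic family for a small polydisc $U$ centered at $0$, which we fix.

\begin{prop}\label{translation}
There is $\varepsilon>0$ with the following property. For each $i$ and each $|t|<\varepsilon$, there is a biholomorphism $\theta\colon U'\to U''$ between non-empty open subsets of $U$ such that
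\[
f_a\circ\phi_i(t)=f_{\theta(a)}\qquad\text{for all }a\in U'.
\]
\end{prop}

\begin{proof}
We let $\mf g$ act by derivations in the variable $y$. On Taylor series, composing a function with the time $t$ flow of $X$ amounts to applying $e^{tX}=\sum_n t^nX^n/n!$. So the Taylor series of $F$ with respect to $a$ is $e^{a_1X_1}\cdots e^{a_rX_r}z$, where $z=F(0,\cdot)$ is the vector of affine coordinates. Differentiating it, and using the formal identity $e^{tX}W=(e^{t\ad X}W)\,e^{tX}$, we obtain
\begin{equation}\label{derivative}
\frac{\partial F}{\partial a_j}=W_j(a)F,\qquad\text{where}\quad W_j(a)=e^{a_1\ad X_1}\cdots e^{a_{j-1}\ad X_{j-1}}X_j.
\end{equation}
Since $\mf g$ is a finite-dimensional Lie algebra, $W_j$ is a holomorphic map $\C^r\to\mf g$. Thus \eqref{derivative} is an identity between holomorphic functions near $(0,y_0)$.

As $W_j(0)=X_j$, the $W_j(a)$ form a basis of $\mf g$ for small $a$, and we can write $X_i=\sum_jc_j(a)W_j(a)$ with $c_j$ holomorphic near $0$. By \eqref{derivative}, the vector field $\xi=\sum_jc_j\,\partial_{a_j}$ satisfies $\xi F=X_iF$. Let $\theta_s$ be its local flow. For $(t,a,y)$ near $(0,0,y_0)$, the function
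\[
s\longmapsto F\big(\theta_s(a),\,\phi_i(t-s)(y)\big)
\]
has derivative $\xi F-X_iF=0$. Comparing $s=0$ with $s=t$ shows that the rational maps $f_a\circ\phi_i(t)$ and $f_{\theta_t(a)}$ agree near $y_0$, so they are equal. We take $\theta=\theta_t$.
\end{proof}

\begin{obs}
This is the only point of the proof where the Lie bracket appears, and nothing is required of the structure of $\mf g$.
\end{obs}

\section{Extremal models}\label{extremal}

In this section we find a model on which the flows $\phi_i$ act by automorphisms. For each model $\psi\colon Y\dashrightarrow S$, the family $(f_a\circ\psi)_{a\in U}$ is holomorphic. By Proposition~\ref{generic}, there is a divisor class $L(\psi)$ on $Y$ such that
\begin{equation}\label{L}
L(\psi)=(f_a\circ\psi)^*H\qquad\text{for almost every }a\in U.
\end{equation}

\begin{lema}\label{properties}
Let $\psi\colon Y\dashrightarrow S$ be any model, and let $\varepsilon$ be as in Proposition~\ref{translation}.
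\begin{enumerate}[ (a)]
\item If $\pi\colon Z\to Y$ is the blow-up of a point, with exceptional curve $E$, and $m=L(\psi\circ\pi)\cdot E$, then
\[
L(\psi\circ\pi)=\pi^*L(\psi)-mE\qquad\text{and}\qquad L(\psi\circ\pi)^2=L(\psi)^2-m^2.
\]
\item $L(\psi)^2$ is a positive integer.
\item $L(\phi_i(t)\circ\psi)=L(\psi)$ for each $i$ and each $|t|<\varepsilon$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $f\colon Y\dashrightarrow\p^N$ be a rational map. When its linear system is pulled back by $\pi$, the only possible fixed curve is $E$. Hence $(f\circ\pi)^*H=\pi^*(f^*H)-mE$, where necessarily $m=(f\circ\pi)^*H\cdot E$, and the self-intersection drops by $m^2$. Taking $f=f_a\circ\psi$, with $a$ such that \eqref{L} holds for both $\psi$ and $\psi\circ\pi$, gives (a).

After finitely many blow-ups, this map $f$ becomes a birational morphism onto $S$, for which the pull-back of $H$ has square $\deg S$. As blow-ups do not increase the square, $L(\psi)^2\geq\deg S>0$. This gives (b).

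Let $\theta\colon U'\to U''$ be as in Proposition~\ref{translation}. A biholomorphism preserves sets of measure zero. So, for almost every $a\in U'$,
\[
L(\phi_i(t)\circ\psi)=(f_a\circ\phi_i(t)\circ\psi)^*H=(f_{\theta(a)}\circ\psi)^*H=L(\psi).\qedhere
\]
\end{proof}

We call a model $\psi\colon Y\dashrightarrow S$ \emph{extremal} if $L(\psi)^2$ is as small as possible and if, subject to this, the second Betti number $b_2(Y)$ is as small as possible. Extremal models exist by Lemma~\ref{properties}(b).

\begin{prop}\label{automorphism}
If $\psi\colon Y\dashrightarrow S$ is extremal, then $\psi^{-1}\circ\phi_i(t)\circ\psi\in\Aut(Y)$ for each $i$ and each $|t|<\varepsilon$.
\end{prop}

\begin{proof}
Put $L=L(\psi)$. Extremality has two consequences.
\begin{enumerate}[ (i)]
\item \emph{$L(\psi\circ\pi)=\pi^*L$ for every birational morphism of surfaces $\pi\colon Z\to Y$.} Indeed, $\pi$ is a composition of blow-ups. None of them can lower the square, so $m=0$ at each step in Lemma~\ref{properties}(a).
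\item \emph{No $(-1)$-curve $C\subset Y$ satisfies $L\cdot C=0$.} Otherwise, by (F2) and Lemma~\ref{properties}(a), contracting $C$ would give a model with the same square and a smaller $b_2$.
\end{enumerate}

Let $g=\psi^{-1}\circ\phi_i(t)\circ\psi$. It is enough to show that $g$ is a morphism, since $g^{-1}$ is obtained by replacing $t$ with $-t$. Suppose it is not. Let $p\colon Z\to Y$ be a shortest sequence of blow-ups such that $q=g\circ p\colon Z\to Y$ is a morphism. By (i) and Lemma~\ref{properties}(c),
\[
q^*L=L(\psi\circ q)=L(\phi_i(t)\circ\psi\circ p)=L(\psi\circ p)=p^*L.
\]
Let $E$ be the exceptional curve of the last blow-up. It is not contracted by $q$, for otherwise that blow-up could be omitted by (F2). So $q$ maps $E$ birationally onto a curve $C\subset Y$, and $E$ is not a component of the divisor $R$ in (F1). The projection formula gives
\begin{align*}
L\cdot C&=q^*L\cdot E=p^*L\cdot E=0,\\
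K_Y\cdot C&=q^*K_Y\cdot E=K_Z\cdot E-R\cdot E\leq-1.
\end{align*}
Since $L^2>0$, (F3) shows that $C$ is a $(-1)$-curve. This contradicts (ii).
\end{proof}

\begin{ex}
The flow on $\p^2$ described in \cite[Example~4.1]{MN} consists, for general $t$, of quadratic maps with two fixed base points $p_\pm$ and a third one that moves with $t$. On the plane, $L=2H$ has square $4$. Blowing up $p_\pm$ gives $L=2H-E_+-E_-$, of square $2$. Further blow-ups do not lower the square, since any given point differs from the moving base point for almost every $t$. The strict transform of the line through $p_\pm$ is a $(-1)$-curve orthogonal to $L$. Contracting it gives the extremal model $\p^1\times\p^1$, the product of the pencils of lines through $p_+$ and $p_-$, on which the flow acts factor by factor.
\end{ex}

\section{End of the proof of Theorem~\ref{main} and consequences}

\begin{proof}[End of the proof of Theorem~\ref{main}]
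Let $\psi\colon Y\dashrightarrow S$ be an extremal model. By Proposition~\ref{automorphism} and Corollary~\ref{holomorphic}, each $\psi^*X_i$ is holomorphic. These vector fields span $\psi^*\mf g$, so $\psi^*\mf g\subset\mf{aut}(Y)$.

Finally, let $\sigma\colon Y\to S'$ be a birational morphism onto a minimal surface. The image under $\sigma$ of a holomorphic vector field is holomorphic outside a finite set, hence everywhere. So the model $\psi\circ\sigma^{-1}\colon S'\dashrightarrow S$ also regularizes $\mf g$.
\end{proof}

For surfaces, the general statements that precede the main theorem in \cite{MN} (Theorems~1, 2 and~5.3 there) now follow from it, as does \cite[Corollary~9.1]{MN}.

\begin{cor}
Let $S$ be a surface.
\begin{enumerate}[ (a)]
\item A rational vector field on $S$ is birationally integrable if and only if it is regularizable.
\item A finite-dimensional Lie subalgebra of $\Xrat(S)$ that is a sum of regularizable subalgebras is regularizable.
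\item If $\mf g$ is as in Theorem~\ref{main}, then all its elements are birationally integrable, and their flows lie in one algebraic subgroup of $\Bir(S)$.
\end{enumerate}
\end{cor}

\begin{proof}
A holomorphic vector field on a surface $Y$ is complete, and its flow lies in the identity component $\Aut_0(Y)$, which is an algebraic group. In particular, regularizable vector fields are birationally integrable. The three assertions then follow from Theorem~\ref{main}, the group in (c) being $\psi\circ\Aut_0(Y)\circ\psi^{-1}$.
\end{proof}

\end{document}
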